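\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\stmod}{\operatorname{\underline{mod}}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\soc}{\operatorname{soc}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\thick}{\operatorname{thick}\nolimits}
\newcommand{\Ann}{\operatorname{Ann}\nolimits}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
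\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Exact values of the representation dimension]{Exact values of the representation dimension of Hecke algebras and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hecke algebra of type $A_{n-1}$ in quantum characteristic $\ell \le n$, over any field, has representation dimension at least $2m+1-\lceil 2m/\ell \rceil$, where $m=[n/\ell]$. When the characteristic is zero or exceeds $m$, we show that this is the exact value if $\ell \ge 2m$, if $\ell =2$, or if $m \le 2$. We also obtain lower bounds and exact values for symmetric groups, elementary abelian groups, and Hecke algebras of types $B$ and $D$.
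\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Auslander defined the representation dimension of a finite dimensional algebra in \cite{Auslander}, and proved that it is at most two precisely for the algebras of finite representation type. Larger values are hard to compute. The first values above three were found by Rouquier \cite{Rouquier}, who showed that the exterior algebra on $d$ generators has representation dimension $d+1$. Two general methods for obtaining lower bounds followed. Oppermann's method \cite{Oppermann2} uses families of modules, while the method of Bergh \cite{Bergh} and of Bergh, Iyengar, Krause and Oppermann \cite{BIKO} uses central cohomology operators.

For several classes of selfinjective algebras, the known lower and upper bounds differ by almost a factor of two. For a quantum complete intersection of codimension $m$ they are $m+1$ and $2m$ (cf.\ \cite{BerghOppermann}). For the Hecke algebra $\cH_q(A_{n-1})$, with $q$ a primitive $\ell$th root of unity in a field of characteristic zero, Bergh and Erdmann \cite{BerghErdmann} proved that
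$$m+1 \le \repdim \cH_q(A_{n-1}) \le 2m,$$
where $m=[n/\ell] \ge 1$ is the integer part of $n/\ell$. They obtained the same inequalities for the group algebra $kS_n$ in characteristic $p=\ell$, when $n<p^2$. As far as we know, these bounds have not been improved since. Chen, Chen, Wen and Xia \cite{CCWX} have recently shown that tame algebras have representation dimension at most three, but $\cH_q(A_{n-1})$ is wild as soon as $m \ge 2$, apart from two cases with $\ell=2$.

In this paper, we replace the lower bound by
$$\repdim \cH_q(A_{n-1}) \ge 2m+1- \left\lceil \frac{2m}{\ell} \right\rceil .$$
This holds over every field, with $\ell$ the quantum characteristic, and so it covers $kS_n$ for all $n \ge p$. Provided the characteristic is zero or larger than $m$, we prove that the new bound is the exact value in the following cases:
$$\repdim \cH_q(A_{n-1}) = \begin{cases}
2m & \text{if } \ell \ge 2m, \\
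m+1 & \text{if } \ell =2, \\
3 & \text{if } \ell =3 \text{ and } m=2.
\end{cases}$$
Thus for each $m$ the representation dimension is now known for all but finitely many $\ell$, and for $m \le 2$ it is known for all $\ell$. The upper bound of Bergh and Erdmann is attained for large $\ell$, while their lower bound is attained only when $m=1$, $\ell=2$ or $(\ell,m)=(3,2)$. The same results hold for each block, with its weight in place of $m$. We do not determine the exact value when $m \ge 3$ and $3 \le \ell <2m$. In that range the gap between the two bounds is reduced from $m-1$ to at most $\lceil 2m/\ell \rceil -1$, and for $\ell =3$ we also lower the upper bound to $[5m/3]+1$.

The lower bound comes from using the two methods above simultaneously. We exhibit a family of modules over a truncated polynomial algebra for which the extension class considered by Oppermann has large support over the ring of cohomology operators. We then show that the contributions of the family and of the support add up. The new upper bounds come from generators which are invariant under permutations of the variables.

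The lower bound applies to other algebras as well. For a finite group $G$ of $p$-rank $r \ge 1$ and a field $k$ of characteristic $p$, we obtain
$$\repdim kG \ge 2r+1- \lceil 2r/p \rceil ,$$
which improves Oppermann's bound $r+1$ from \cite{Oppermann1}. For an elementary abelian group with $p \ge 2r$, the representation dimension is exactly $2r$. In the final section we treat Hecke algebras of types $B$ and $D$.

\section{Ghosts and dimensions}\label{secghosts}

In this section we prove the general result behind our lower bounds. Throughout the paper $k$ is a field, and modules over finite dimensional algebras are finitely generated left modules unless otherwise stated. The \emph{representation dimension} $\repdim A$ of a selfinjective algebra $A$ is the minimum of $\gldim \End_A(M)$, taken over all generators $M$.

Let $\cT$ be a triangulated category with suspension $\Sigma$, and $G$ an object. We put $\thick^0(G)=0$, and write $\thick^1(G)$ for the class of direct summands of finite sums of suspensions of $G$. For $n \ge 2$, the class $\thick^n(G)$ consists of the direct summands of extensions of an object in $\thick^1(G)$ by one in $\thick^{n-1}(G)$. Rouquier's \emph{dimension} $\dim \cT$ is the least $n \ge 0$ such that $\cT = \thick^{n+1}(G)$ for some $G$. Our categories will be the stable module categories $\stmod A$ of selfinjective algebras.

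Following \cite{BerghErdmann}, we say that $A$ \emph{separably divides} $A'$ if there are bimodules ${_AX_{A'}}$ and ${_{A'}Y_A}$, projective on both sides, such that the bimodule $A$ is a summand of $X \otimes_{A'} Y$. This happens when $A$ is a direct factor of $A'$. It also happens when $A$ is a subalgebra and an $A$-$A$-bimodule summand of $A'$, with $A'$ projective over $A$ on both sides. The following facts are all known.

\begin{lemma}\label{basics}
Let $A$ and $A'$ be non-semisimple selfinjective $k$-algebras.
\begin{enumerate}
\item $\repdim A \ge \dim ( \stmod A ) +2$.
\item If $A$ and $A'$ are derived equivalent, then $\repdim A = \repdim A'$ and $\dim ( \stmod A ) = \dim ( \stmod A' )$.
\item If $A$ separably divides $A'$, then $\dim ( \stmod A ) \le \dim ( \stmod A' )$.
\item If $K/k$ is a purely transcendental extension, then $\repdim (A \otimes_k K) \le \repdim A$.
\end{enumerate}
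\end{lemma}

\begin{proof}
Part (1) is due to Rouquier \cite{Rouquier}. For (2), the algebras are stably equivalent of Morita type by \cite{Rickard2}, and such equivalences preserve the representation dimension by \cite{Xi}.

For (3) (cf.\ \cite{Linckelmann}), the functor $X \otimes_{A'} -$ induces a triangle functor $\stmod A' \to \stmod A$, and every $A$-module is a summand of a module in its image. Hence $\stmod A' = \thick^n(G)$ implies $\stmod A = \thick^n(X \otimes_{A'} G)$.

For (4), let $M$ be a generator and $\Ga = \End_A(M)$. The generator $M \otimes_k K$ has endomorphism algebra $\Ga \otimes_k K$. The algebra $( \Ga / \rad \Ga ) \otimes_k K$ is semisimple, so it is the top of $\Ga \otimes_k K$, and its projective dimension is at most $\gldim \Ga$.
\end{proof}

Now let $H$ be a polynomial ring over $k$ in finitely many variables of positive even degrees. Suppose that $H$ acts centrally on $\cT$, in the sense of \cite[Section 3]{BIKO}, and that the $H$-module
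$$E(X,Y) = \bigoplus_{n \ge 0} \Hom_{\cT}(X, \Sigma^n Y)$$
is finitely generated for all $X$ and $Y$. A morphism $\theta \colon X \to Y$ is an element of $E(X,Y)$, and we denote its annihilator in $H$ by $\Ann \theta$. We call $\theta$ a \emph{$G$-ghost} if $\Hom_{\cT}(G, \Sigma^n \theta )=0$ for $n \gg 0$.

When $d=0$ and $\theta$ is an identity morphism, the next result gives the lower bound of \cite{BIKO}. The Koszul objects in its proof are taken from that paper.

\begin{theorem}\label{criterion}
Let $\cT$ and $H$ be as above, and $G$ an object of $\cT$. Suppose that $\theta \colon X \to Y$ is a composite of $d \ge 0$ $G$-ghosts, and that the Krull dimension of $H/ \Ann \theta$ is at least $c \ge 1$. Then $\cT \neq \thick^{d+c-1}(G)$.
\end{theorem}

\begin{proof}
We use induction on $c$. Suppose first that $c=1$. There are homogeneous elements $h \in H$ of arbitrarily large degree with $h \theta \neq 0$, so $\Hom_{\cT}(X, \Sigma^n \theta ) \neq 0$ for infinitely many $n \ge 0$. On the other hand, the Ghost Lemma of \cite[Section 3]{BIKO} says that $\Hom_{\cT}(F, \Sigma^n \theta )=0$ for $n \gg 0$ whenever $F \in \thick^d(G)$. Hence $X \notin \thick^d(G)$.

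Now let $c \ge 2$. By graded prime avoidance, there is a homogeneous element $f \in H$ of some degree $t>0$ which acts injectively in large degrees on both $E(G,X)$ and $E(X,Y)/H \theta$. Form a triangle
$$X' \xrightarrow{\delta} X \xrightarrow{f} \Sigma^t X \to \Sigma X'.$$
The first property of $f$ implies that $\delta$ is a $G$-ghost, so $\theta \delta$ is a composite of $d+1$ $G$-ghosts.

Let $h \in \Ann ( \theta \delta )$ be homogeneous of large degree. Since $(h \theta ) \circ \delta =0$, the triangle gives $h \theta = f \varphi$ for some homogeneous $\varphi \in E(X,Y)$. By the second property of $f$, we have $\varphi \in H \theta$, and therefore $h \in \Ann \theta + (f)$. Thus $\Ann ( \theta \delta )$ is contained in $\Ann \theta +(f)$ in large degrees. As $H/( \Ann \theta +(f))$ has Krull dimension at least $c-1 \ge 1$, so does $H/ \Ann ( \theta \delta )$. Now apply the induction hypothesis to $\theta \delta$.
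\end{proof}

\section{Truncated polynomial algebras}\label{sectruncated}

Fix integers $\ell \ge 2$ and $m \ge 1$, and put
$$b( \ell ,m) = 2m+1- \lceil 2m/ \ell \rceil , \quad S=k[x_1, \dots ,x_m], \quad \La = S/(x_1^{\ell}, \dots ,x_m^{\ell}).$$
For $e \ge 1$, let $N_e$ be the path algebra of the cyclic quiver with $e$ vertices, modulo the paths of length $\ell$. Modules over $N_e^{\otimes m}$ are the same as $( \Z /e)^m$-graded $\La$-modules, where the degree of $x_i$ is the $i$th unit vector $\epsilon_i$. In this section we bound the dimension of $\stmod N_e^{\otimes m}$ from below. The case $e=1$ is that of $\La$, and the case $e= \ell -1$ will be used for Hecke algebras.

We first recall the cohomology operators from \cite[Section 1]{Eisenbud}. Given a complex of free $\La$-modules, lift its differential to a map $\partial$ of free $S$-modules, and write $\partial^2 = \sum x_i^{\ell} \widetilde{\chi}_i$. The $\widetilde{\chi}_i$ reduce to chain maps $\chi_i$ of cohomological degree two, which are natural and commute up to homotopy. In this way $\Ext^*_{\La}(X,Y)$ becomes a module over $k[ \chi ] = k[ \chi_1, \dots , \chi_m]$, compatibly with Yoneda products. This module is finitely generated by \cite{Gulliksen}.

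For a graded complex all choices can be made homogeneous, and then $\chi_i$ has internal degree $- \ell \epsilon_i$. Applying the construction to complete resolutions, we obtain a central action of
$$H = k[ \chi_1^e, \dots , \chi_m^e]$$
on $\stmod N_e^{\otimes m}$. Cohomology over $N_e^{\otimes m}$ is the part of internal degree zero of cohomology over $\La$, hence an $H$-summand of it. Since $k[ \chi ]$ is finite over $H$, the finiteness assumption of Section \ref{secghosts} is satisfied.

Next, we construct a family of modules. Divide $\{ 1, \dots ,m \}$ into $s= \lceil m/ \ell \rceil$ sets $P_1, \dots ,P_s$, all of size $\ell$ except possibly the last, which may be smaller. We arrange that $g \in P_g$ for $1 \le g \le s$, write $m_g=|P_g|$, and define $g(i)$ by $i \in P_{g(i)}$. Call $P_g$ \emph{large} if $2m_g > \ell$, and let $r$ be the number of large sets. By considering the remainder of $m$ modulo $\ell$, we see that
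\begin{equation}\label{count}
r+s = \lceil 2m/ \ell \rceil .
\end{equation}
Moreover $r \le m/2$, since a large set has at least two elements. Put $d=m-s$, and
$$R=k[z_{s+1}, \dots ,z_m], \qquad \cL = R[u_1, \dots ,u_s]/(u_1^{m_1}, \dots ,u_s^{m_s}).$$
With the convention that $z_i=1$ for $i \le s$, let $x_i$ act on $\cL$ as multiplication by $z_iu_{g(i)}$. As $m_g \le \ell$, this makes $\cL$ a $\La$-$R$-bimodule, which is free of finite rank over $R$. For a point $a=(a_{s+1}, \dots ,a_m) \in k^d$, let $k_a$ be the corresponding simple $R$-module.

The following computation is the key step.

\begin{lemma}\label{annihilator}
Let $a \in k^d$ and $L= \cL \otimes_R k_a$. Let $\kappa$ be a nonzero element of $\Ext_R^d(k_a,k_a)$, and $\xi \in \Ext^d_{\La}(L,L)$ its image under the exact functor $\cL \otimes_R -$. Then the annihilator of $\xi$ in $k[ \chi ]$ is contained in an ideal $\fp$ generated by $r$ linear forms.
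\end{lemma}

\begin{proof}
Put $a_i=1$ for $i \le s$. We have $L=k[u_1, \dots ,u_s]/(u_1^{m_1}, \dots ,u_s^{m_s}) \simeq S/I$, where $I$ is generated by the regular sequence
$$y_g = x_g^{m_g} \quad (g \le s), \qquad y_j = x_j-a_jx_{g(j)} \quad (j>s).$$

We first compute the image of $\xi$ in $\Ext^*_S(L,L)$. This algebra is the exterior algebra over $L$ on the basis $\eta_1, \dots , \eta_m$ of $\Ext_S^1(L,L)= \Hom_S(I,L)$ dual to $y_1, \dots ,y_m$. Up to a nonzero scalar, $\kappa$ is the product $\kappa_{s+1} \cdots \kappa_m$, where $\kappa_j$ is the self-extension of $k_a$ with middle term
$$R/ \big( (z_j-a_j)^2, \ z_i-a_i \ (i \neq j) \big) .$$
In the middle term of $\cL \otimes_R \kappa_j$, the element $1$ is killed by $y_i$ for $i \neq j$, whereas $y_j \cdot 1 = (z_j-a_j)u_{g(j)}$. This extension therefore has class $\pm u_{g(j)} \eta_j$ over $S$. Consequently, after rescaling $\kappa$, the image of $\xi$ is
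$$\omega \, \eta_{s+1} \cdots \eta_m, \quad \text{where } \omega = u_1^{m_1-1} \cdots u_s^{m_s-1} \neq 0.$$

Now we work over $\La$. Since $x_i^{\ell}-(a_ix_{g(i)})^{\ell}$ is zero for $i \le s$ and a multiple of $y_i$ for $i>s$, we may write $x_i^{\ell} = \sum_j c_{ij}y_j$ in such a way that for $g \le s$
$$c_{ig} = \begin{cases} a_i^{\ell} x_g^{\ell -m_g} & \text{if } i \in P_g, \\ 0 & \text{otherwise.} \end{cases}$$
By \cite[Theorem 4]{Tate}, a free resolution $F$ of $L$ over $\La$ is obtained from the Koszul complex $\La \langle v_1, \dots ,v_m \rangle$ on $y_1, \dots ,y_m$ by adjoining divided power variables $w_1, \dots ,w_m$ of degree two, with $w_i$ having boundary $\sum_j c_{ij}v_j$. Lifted to $S$, the differential has square $\sum x_i^{\ell} \, \partial / \partial w_i$, so $\chi_i$ acts on $F$ as $\partial / \partial w_i$. Hence, as a complex of $k[ \chi ]$-modules,
$$\Hom_{\La}(F,L) = L[ \chi_1, \dots , \chi_m] \otimes_k {\textstyle \bigwedge} ( \eta_1, \dots , \eta_m ),$$
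and up to signs the differential is $\sum_{i,j} c_{ij} \chi_i \, \partial / \partial \eta_j$. The restriction map to $\Ext^*_S(L,L)$ is induced by the map from the Koszul complex over $S$ into $F$, and is given by setting all the $\chi_i$ equal to zero.

Choose a cocycle of degree $d$ representing $\xi$. Its coefficient of $\eta_{s+1} \cdots \eta_m$ does not involve the $\chi_i$, for degree reasons, and so it equals $\omega$. In a coboundary, the coefficient of $\eta_{s+1} \cdots \eta_m$ comes from the terms $\eta_g \eta_{s+1} \cdots \eta_m$ with $g \le s$. It therefore lies in the ideal of $L[ \chi ]$ generated by the elements
$$\sum_i c_{ig} \chi_i = u_g^{\ell -m_g} \lambda_g, \quad \text{where } \lambda_g = \sum_{i \in P_g} a_i^{\ell} \chi_i .$$
If $P_g$ is not large, then $u_g^{\ell -m_g}=0$ in $L$. Thus, if $h \in k[ \chi ]$ annihilates $\xi$, then $h \omega \in \fp L[ \chi ]$, where $\fp$ is generated by the $\lambda_g$ with $P_g$ large. Since $\omega \neq 0$, this forces $h \in \fp$.
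\end{proof}

We can now prove the main result of this section. The way in which the family $\cL$ produces ghosts is due to Oppermann \cite{Oppermann2}.

\begin{theorem}\label{truncated}
If $k$ is uncountable, then $\dim ( \stmod N_e^{\otimes m} ) \ge b( \ell ,m)-2$ for every $e \ge 1$.
\end{theorem}

\begin{proof}
Write $A=N_e^{\otimes m}$. We grade $\cL$ by $( \Z /e)^m$, with $\deg u_g = \epsilon_g$ and $\deg z_j = \epsilon_j - \epsilon_{g(j)}$. The subring $R_0=k[z_{s+1}^e, \dots ,z_m^e]$ of $R$ lies in degree zero. Hence $\cL$ is an $A$-$R_0$-bimodule, free of finite rank over $R_0$.

Let $G$ be an $A$-module with minimal projective resolution $F$, and consider the complex $C= \Hom_A(F, \cL )$ of finitely generated projective $R_0$-modules. The cokernel of each differential becomes free after inverting a nonzero polynomial. As $k$ is uncountable, there is a point $a \in k^d$ at which none of these countably many polynomials vanishes. Let $\fn \subseteq R_0$ be the maximal ideal generated by the $z_j^e-a_j^e$. Then $C_{\fn}$ is the direct sum of a contractible complex and a complex of free modules with zero differential. It follows that each functor
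$$U \mapsto \Ext^n_A(G, \cL \otimes_{R_0} U) = \operatorname{H}^n(C \otimes_{R_0} U)$$
is exact on $R_0$-modules of finite length supported at $\fn$. Thus, with $X= \cL / \fn \cL$, every self-extension of $R_0/ \fn$ induces a $G$-ghost $X \to \Sigma X$ in $\stmod A$. A nonzero element $\kappa_0 \in \Ext^d_{R_0}(R_0/ \fn ,R_0/ \fn )$ is a product of $d$ self-extensions, and so
$$\theta = \cL \otimes_{R_0} \kappa_0 \colon X \to \Sigma^d X$$
is a composite of $d$ $G$-ghosts.

To estimate $\Ann \theta$, choose an injection $\iota \colon k_a \to R/ \fn R$ of $R$-modules, and let $\pi \colon R/ \fn R \to k_a$ be the projection. Since $R$ is free over $R_0$, there is an isomorphism
$$\Ext^d_R(R/ \fn R,k_a) \simeq \Ext^d_{R_0}(R_0/ \fn ,R_0/ \fn ) \simeq k,$$
under which $\pi \circ (R \otimes_{R_0} \kappa_0)$ corresponds to $\kappa_0$. Moreover, $\iota$ induces a surjection from this space onto $\Ext^d_R(k_a,k_a)$, because $\gldim R=d$. Therefore the element $\kappa = \pi \circ (R \otimes_{R_0} \kappa_0) \circ \iota$ is nonzero. After forgetting the grading, the corresponding class $\xi$ of Lemma \ref{annihilator} is
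$$\xi = ( \cL \otimes_R \pi ) \circ \theta \circ ( \cL \otimes_R \iota ).$$
In positive degrees, stable homomorphisms are extension classes. Hence a homogeneous element of $H$ of positive degree which annihilates $\theta$ also annihilates $\xi$, and so it lies in $\fp$. Since $k[ \chi ]$ is finite over $H$, the ring $H/(H \cap \fp )$ has Krull dimension at least $m-r \ge 1$. The same is then true of $H/ \Ann \theta$.

We apply Theorem \ref{criterion} with $c=m-r$. By (\ref{count}), we have $d+c-1=b( \ell ,m)-2$, so $\stmod A \neq \thick^{b( \ell ,m)-2}(G)$. As $G$ was arbitrary, the result follows.
\end{proof}

\section{Invariant generators}\label{secgenerators}

This section provides the generators needed for the upper bounds. We use Auslander's criterion (cf.\ \cite[Lemma 2.1]{EHIS}). It says that a generator $M$ over a selfinjective algebra satisfies $\gldim \End (M) \le n+2$ if every module $X$ admits an exact sequence
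$$0 \to M_n \to \cdots \to M_0 \to X \to 0,$$
with each $M_i \in \add M$, which stays exact under $\Hom (M,-)$.

The first lemma is a special case of \cite[Theorem 2.3]{BerghErdmann}. It is the reason why our generators have to be invariant.

\begin{lemma}\label{skew}
Let $W$ be a finite group of order invertible in $k$, acting on a selfinjective algebra $A$. If $M$ is a generator such that $\add M$ is stable under twisting by $W$, then $\repdim (A \rtimes W) \le \gldim \End_A(M)$.
\end{lemma}

\begin{proof}
Replacing $M$ by the sum of its twists, we may assume that $W$ acts compatibly on $M$. The induced module is a generator over the selfinjective algebra $A \rtimes W$. Its endomorphism algebra is $\End_A(M) \rtimes W$, which has the same global dimension as $\End_A(M)$ by \cite{ReitenRiedtmann}.
\end{proof}

Next, we refine Auslander's bound by the Loewy length, using the same generator as in \cite{Auslander}.

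\begin{proposition}\label{layers}
Let $A=A_0 \oplus \cdots \oplus A_{\sigma}$ be a graded selfinjective algebra generated by $A_0$ and $A_1$, with $A_0$ semisimple and $\soc A=A_{\sigma}$. Let $d \ge 1$, and suppose that for all $i>d$, the $i$th term of the minimal graded projective resolution of $A_0$ is generated in degrees larger than $\sigma$. Then the generator $M= \bigoplus_{j=1}^{\sigma +1} A/ \rad^j A$ satisfies $\gldim \End_A(M) \le d+1$.
\end{proposition}

\begin{proof}
Consider the abelian category of graded modules concentrated in degrees $- \sigma , \dots ,0$. Its indecomposable projective objects are the modules $P/ \rad^{j+1}P$ with top in degree $-j$, where $P$ is an indecomposable projective $A$-module and $0 \le j \le \sigma$. Since $\soc A=A_{\sigma}$, their socles lie in degree zero. Factoring out the positive degrees from the minimal graded resolution of a simple object, we obtain a projective resolution in this category. The category therefore has global dimension at most $d$.

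For an $A$-module $X$, let $\overline{X}$ be the graded module with $\soc^{j+1}X/ \soc^jX$ in degree $-j$. Its socle lies in degree zero. Hence its graded injective hull is a projective module generated in degree $- \sigma$, which is a projective object of our category. Thus $\overline{X}$ has projective dimension at most $d-1$ there.

Let $M_0 \to \overline{X}$ be a projective cover in this category, so that $M_0 \in \add M$. By lifting the images of the generators, we obtain an $A$-homomorphism $M_0 \to X$. The socle filtration of $M_0$ is its degree filtration, so the induced map $\overline{M_0} \to \overline{X}$ is the given cover. Consequently $M_0 \to X$ is surjective on each of the functors $\soc^j = \Hom_A(A/ \rad^j A,-)$, and its kernel $X'$ is such that $\overline{X'}$ is the first syzygy of $\overline{X}$. Iterating, we get a sequence as in Auslander's criterion with $n=d-1$.
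\end{proof}

\begin{corollary}\label{smallell}
For $A=N_e^{\otimes m}$, the generator $M$ of Proposition \ref{layers} satisfies $\gldim \End_A(M) \le [3m-4m/ \ell ]+1$. This number is $m+1$ for $\ell =2$, and $[5m/3]+1$ for $\ell =3$.
\end{corollary}

\begin{proof}
Grade $N_e$ by path length, so that $\sigma =m( \ell -1)$. In the minimal resolution of a simple $N_e$-module, the terms in positions $2n$ and $2n+1$ are generated in degrees $n \ell$ and $n \ell +1$. Thus a generator of degree $j$ in position $i$ satisfies $\ell i \le 2j+ \ell -2$. Taking tensor products, we get $\ell i \le 2j+m( \ell -2)$ over $A$. For $j \le \sigma$ this gives $i \le 3m-4m/ \ell$.
\end{proof}

For $\ell =3$ and $m=2$, the corollary only gives the bound four. We end this section with a better generator for that case.

\begin{proposition}\label{threethree}
The algebra $\La =k[x,y]/(x^3,y^3)$ has a generator $M$ with $\gldim \End_{\La}(M) \le 3$, such that $\add M$ is stable under rescaling and interchanging the variables.
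\end{proposition}

\begin{proof}
Let $\cQ$ be the class of $\La$-modules admitting a $\Z^2$-grading for which they are generated in degree $(0,0)$. Such a module $U$ is determined by the subspaces $\ker (x^ay^b)$ of $U_{0,0}$, and a direct decomposition of this system of subspaces gives a decomposition of $U$. The system is a representation of the poset $\{ 0,1,2 \}^2$, which has exactly one antichain with three elements. Each of Kleiner's five critical posets has more than one. By Kleiner's theorem \cite{Kleiner}, the class $\cQ$ therefore involves only finitely many indecomposable modules.

If $U \in \cQ$ is annihilated by $x^2$ or by $y^2$, then the proper subspaces in its system lie in two chains, so they have a common adapted basis. Hence $U$ belongs to the class $\cC \subseteq \cQ$ of direct sums of modules $\La /I$, where $I$ is a monomial ideal containing $x^2$ or $y^2$. Put
$$\fm =(x,y), \quad E= \La / \fm^2, \quad E_x= \La /(x^2,y), \quad E_y= \La /(x,y^2).$$
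Call a homomorphism $\phi$ \emph{strict} if the map $\gr \phi$ on $\fm$-adic associated graded modules is injective. If a component of a strict map between indecomposable summands is an isomorphism, then we may cancel these summands, and obtain a strict map with the same cokernel. Let $\cK$ be the class of cokernels of strict maps $E^n \to C$, with $n \ge 0$ and $C \in \cC$. We establish three properties of $\cK$.

\emph{Step 1: every module $X$ has a surjective right $\cQ$-approximation with kernel in $\cK$.} Let $s$ and $t$ be variables, and put
$$Q(X)= \bigoplus_{a,b \ge 0} (x^ay^bX) \, s^at^b \subseteq X[s,t],$$
with $x$ and $y$ acting as $xs$ and $yt$. This module belongs to $\cQ$. Setting $s=t=1$ gives a surjection $Q(X) \to X$. Any map $f \colon U \to X$ with $U \in \cQ$ lifts through it, by sending $u \in U_{a,b}$ to $f(u)s^at^b$. Now consider the complex
$$0 \to Q(xyX) \xrightarrow{\phi} Q(xX) \oplus Q(yX) \xrightarrow{(s-1, \ t-1)} Q(X) \to X \to 0,$$
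where $\phi (h)=((t-1)h,(1-s)h)$. Filter it by the degree in $s$ and $t$, shifted by one for $Q(xX) \oplus Q(yX)$ and by two for $Q(xyX)$. In bidegree $(a,b)$, the associated graded complex is $x^ay^bX$ tensored with the part of that bidegree of the augmented Koszul resolution of $k$ over $k[s,t]$. The complex is therefore exact.

The $\fm$-adic associated graded map of $\phi$ is $h \mapsto (-h,h)$, so $\phi$ is strict. Its target lies in $\cC$. Its source is annihilated by $x^2$ and $y^2$, so it is a sum of copies of $E$ and of cyclic modules with simple socle. Cancel summands as long as possible. Suppose that a summand $U$ with simple socle remains in the source. Then for some cyclic summand $U'$ of the target, the component $\gr U \to \gr U'$ is injective. It is nonzero on the tops, so $U \to U'$ is surjective, and hence an isomorphism. This is a contradiction, and so the cokernel of $\phi$ lies in $\cK$.

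\emph{Step 2: the class $\cK$ involves only finitely many indecomposable modules.} Let $\phi \colon E^n \to C$ be strict. We may assume that no component is an isomorphism. A component $E \to \La /I$ can then have nonzero associated graded map only if $\La /I$ is $k$, $E_x$ or $E_y$. Since $\gr \phi$ is injective on $xE^n$, the component of $\phi$ into the sum of the copies of $E_x$ is injective on tops. It is therefore the projection $E^n \to E_x^n$ followed by a split monomorphism. The same holds for $E_y$. We may thus write
$$\phi =( \nu , \psi ) \colon E^n \to (E_x \oplus E_y)^n \oplus C_1,$$
where $\nu$ is the canonical map. Changing $\psi$ by a map which factors through $\nu$ does not affect the isomorphism class of the cokernel.

A component $E \to \La /I$ of $\psi$ is a linear combination of maps $1 \mapsto \mu$, where $\mu$ is a monomial with $\fm^2 \mu \subseteq I$. Such a map factors through $E_x \oplus E_y$ if $x \mu \in I$ or $y \mu \in I$. Suppose that neither holds, and that $x^2 \in I$. Then either $\mu =1$ and $I= \fm^2$, which we have excluded, or $\mu =y$ and $I=(x^2,xy^2)$. Symmetrically, if $y^2 \in I$, then $\mu =x$ and $I=(y^2,x^2y)$. Hence we may assume that $\psi$ is given by two linear maps $k^{\alpha} \leftarrow k^n \to k^{\beta}$, where $\alpha$ and $\beta$ are the multiplicities of these two modules in $C_1$. Changes of basis in the three spaces extend to automorphisms of $E^n$ and $C$ which preserve $\nu$. Since a quiver of type $A_3$ has finite representation type, the cokernel of $\phi$ is a direct sum of a module in $\cC$ and of modules from a fixed finite list.

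\emph{Step 3: if $0 \to K \to K' \to K'' \to 0$ is exact under $\Hom_{\La}(U,-)$ for all $U \in \cQ$, and $K,K'' \in \cK$, then $K' \in \cK$.} Let $K$ and $K''$ be the cokernels of strict maps $\phi \colon E^n \to C$ and $\phi'' \colon E^{n''} \to C''$. The map $C'' \to K''$ lifts to $K'$, and the composite of this lift with $\phi''$ is a map $E^{n''} \to K$. Strictness gives $\phi (E^n) \cap \fm^2C= \phi ( \fm^2E^n)=0$. Thus an element of $C$ whose image in $K$ is killed by $\fm^2$ is itself killed by $\fm^2$. The map $E^{n''} \to K$ therefore lifts to a map $\gamma \colon E^{n''} \to C$, and $K'$ is the cokernel of the strict map
$$\begin{pmatrix} \phi & - \gamma \\ 0 & \phi'' \end{pmatrix} \colon E^n \oplus E^{n''} \to C \oplus C''.$$

Finally, choose $Q_0 \in \cQ$ and $K_0 \in \cK$ with $\cQ \subseteq \add Q_0$ and $\cK \subseteq \add K_0$, and put $M=Q_0 \oplus K_0$. This is a generator, since $\La \in \cQ$, and $\add M$ is stable because $\cQ$ and $\cK$ are. Given a module $X$, take a right $\add K_0$-approximation $K_0^n \to X$. Then $Q(X) \oplus K_0^n \to X$ is a surjective right $\add M$-approximation. Its kernel is the middle term of the pullback along $K_0^n \to X$ of the short exact sequence from Step 1. By Step 3 this kernel lies in $\cK$, and Auslander's criterion applies with a sequence of length one.
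\end{proof}

\section{Hecke algebras of type $A$ and symmetric groups}\label{sectypeA}

Let $k$ have characteristic $p \ge 0$, and let $q \in k$ be nonzero. The Hecke algebra $\cH_q(A_{n-1})$ is generated by $T_1, \dots ,T_{n-1}$, subject to the braid relations of $S_n$ and the relations $(T_i+1)(T_i-q)=0$. It is a symmetric algebra. We assume that $1+q+ \cdots +q^{\ell -1}=0$ for some $\ell \ge 2$, and the least such $\ell$ is the \emph{quantum characteristic}. Thus either $q$ is a primitive $\ell$th root of unity, or $q=1$ and $\ell =p$, in which case the algebra is $kS_n$.

The blocks of $\cH_q(A_{n-1})$ are labelled by an $\ell$-core $\rho$ and a \emph{weight} $w \ge 0$ with $| \rho |+ \ell w=n$. Blocks of weight zero are simple algebras, and the others are not semisimple. Let $B$ denote the principal block of $\cH_q(A_{\ell -1})$, and put $N=N_{\ell -1}$. We rely on the following known description.

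\begin{lemma}\label{blocks}
\begin{enumerate}
\item The algebra $B$ is Morita equivalent to the Brauer tree algebra of a line with $\ell -1$ edges and no exceptional vertex. It is derived equivalent to $N$, and Morita equivalent to $N$ if $\ell \le 3$.
\item If $p=0$ or $p>w$, then every block of weight $w \ge 1$ is derived equivalent to $B \wr S_w=B^{\otimes w} \rtimes S_w$.
\end{enumerate}
\end{lemma}

For the first statement in (1), see \cite{ErdmannNakano} and \cite{EvseevKleshchev}. The algebra $N$ is the Brauer tree algebra of a star with $\ell -1$ edges, so the rest follows from \cite[Theorem 4.2]{Rickard1}. As for (2), Chuang and Rouquier \cite[Section 7]{ChuangRouquier} proved that blocks of the same weight are derived equivalent. The RoCK blocks of weight $w$ are Morita equivalent to $B \wr S_w$ under the stated assumption. In this generality that result is due to Evseev \cite[Theorem 1.1 and the discussion following it]{Evseev}, extending \cite{ChuangKessar} and \cite{ChuangMiyachi}.

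\begin{lemma}\label{stabledim}
Suppose that $k$ is uncountable. For $m \ge 1$, the stable module category of $B \wr S_m$ has dimension at least $b( \ell ,m)-2$. So does that of $\cH_q(A_{n-1})$, if $n \ge \ell m$.
\end{lemma}

\begin{proof}
Tensor products of derived equivalent algebras are derived equivalent by \cite{Rickard2}, so $B^{\otimes m}$ is derived equivalent to $N^{\otimes m}$. By Theorem \ref{truncated} and Lemma \ref{basics}(2), we have $\dim ( \stmod B^{\otimes m}) \ge b( \ell ,m)-2$. The subalgebra $B^{\otimes m}$ separably divides $B \wr S_m$, so the first claim follows from Lemma \ref{basics}(3).

A Hecke algebra is free on both sides over each standard parabolic subalgebra. This subalgebra has a bimodule complement, spanned by the standard basis elements not lying in it. Hence $\cH_q(A_{\ell -1})^{\otimes m}$ separably divides $\cH_q(A_{n-1})$. Since $B^{\otimes m}$ is a direct factor of the former, the second claim follows in the same way.
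\end{proof}

We come now to our main results, and begin with a single block.

\begin{theorem}\label{mainblock}
Let $\cB$ be a block of $\cH_q(A_{n-1})$ of weight $w \ge 1$, and suppose that $p=0$ or $p>w$. Then
$$2w+1- \lceil 2w/ \ell \rceil \le \repdim \cB \le 2w.$$
The first inequality is an equality if $\ell \ge 2w$, if $\ell =2$, or if $w \le 2$. If $\ell =3$, then $\repdim \cB \le [5w/3]+1$.
\end{theorem}

\begin{proof}
By Lemmas \ref{blocks} and \ref{basics}(2), we may replace $\cB$ by $B \wr S_w$. For the lower bound, Lemma \ref{basics}(4) allows us to assume that $k$ is uncountable, by adjoining uncountably many indeterminates. The bound then follows from Lemmas \ref{stabledim} and \ref{basics}(1).

The bound $2w$ is obtained with the generator used in \cite{BerghErdmann}. Let $U$ be the direct sum of the finitely many indecomposable $B$-modules. These are absolutely indecomposable, so the simple $\End_B(U)$-modules are absolutely simple. Since $\gldim \End_B(U) \le 2$, the generator $U^{\otimes w}$ of $B^{\otimes w}$ has an endomorphism algebra of global dimension at most $2w$. This generator is $S_w$-stable, and Lemma \ref{skew} applies. If $\ell \ge 2w$, then the two bounds coincide.

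If $\ell \le 3$, then $B \wr S_w$ is Morita equivalent to $N^{\otimes w} \rtimes S_w$. The generator in Corollary \ref{smallell} is stable under all automorphisms of $N^{\otimes w}$. Lemma \ref{skew} therefore gives the upper bound $[5w/3]+1$ for $\ell =3$, and $w+1=b(2,w)$ for $\ell =2$.

The only remaining case with $w \le 2$ is $\ell =3$, $w=2$. Here $p \neq 2$, and so $N \simeq k[x]/(x^3) \rtimes C_2$, where the cyclic group $C_2$ changes the sign of $x$. Thus
$$N \wr S_2 \simeq k[x,y]/(x^3,y^3) \rtimes (C_2 \wr S_2).$$
By Proposition \ref{threethree} and Lemma \ref{skew}, the representation dimension of this algebra is at most $3=b(3,2)$.
\end{proof}

For the whole Hecke algebra, the lower bound needs no assumption on the characteristic.

\begin{theorem}\label{mainhecke}
Let $\cH_q(A_{n-1})$ be a Hecke algebra of quantum characteristic $\ell$ over a field of characteristic $p \ge 0$, and suppose that $m=[n/ \ell ] \ge 1$. Then
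$$\repdim \cH_q(A_{n-1}) \ge 2m+1- \lceil 2m/ \ell \rceil .$$
Suppose in addition that $p=0$ or $p>m$. Then equality holds if $\ell \ge 2m$, if $\ell =2$, or if $m \le 2$. Moreover, the representation dimension is at most $2m$, and at most $[5m/3]+1$ if $\ell =3$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma \ref{stabledim} together with parts (1) and (4) of Lemma \ref{basics}. The representation dimension of an algebra is the maximum of those of its blocks, and here all blocks have weight at most $m$. The remaining claims therefore follow from Theorem \ref{mainblock}.
\end{proof}

For group algebras, we obtain the following.

\begin{theorem}\label{maingroup}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item If $G$ is a finite group of $p$-rank $r \ge 1$, then $\repdim kG \ge 2r+1- \lceil 2r/p \rceil$. If $G$ is elementary abelian and $p \ge 2r$, then $\repdim kG=2r$.
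\item Let $p \le n<p^2$ and $m=[n/p]$. Then $\repdim kS_n=2m$ if $2m \le p$, and $2m-1 \le \repdim kS_n \le 2m$ otherwise. If $p=3$ and $m=2$, then $\repdim kS_n=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be an elementary abelian $p$-subgroup of $G$ of rank $r$. Then $kP \simeq k[x_1, \dots ,x_r]/(x_1^p, \dots ,x_r^p)$, and this algebra separably divides $kG$. The lower bound in (1) thus follows from Theorem \ref{truncated} with $e=1$, and Lemma \ref{basics}. The $r$th tensor power of $\bigoplus_{j=1}^p k[x]/(x^j)$ is a generator for $kP$, and it shows that $\repdim kP \le 2r$, as in \cite{BerghOppermann}. Part (2) is Theorem \ref{mainhecke} with $q=1$ and $\ell =p>m$.
\end{proof}

We close this section with some comments on these results and on what remains open.

\begin{remarks}
(1) Holm and Hu \cite{HolmHu} drew attention to the gap in our knowledge for group algebras of rank two, and showed that $k[x,y]/(x^2,y^n)$ has representation dimension three. By Theorem \ref{maingroup} and Proposition \ref{threethree}, the group algebra of $C_p \times C_p$ in characteristic $p$ has representation dimension three for $p=3$, and four for $p \ge 5$.

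(2) It is natural to ask whether $\repdim \cH_q(A_{n-1})=b( \ell ,m)$ whenever $p=0$ or $p>m$. We have neither a proof nor a counterexample when $m \ge 3$ and $3 \le \ell <2m$. The smallest open case is $\ell =m=3$, where the value is $5$ or $6$. We also prove no upper bound for Hecke algebras when $0<p \le m$.

(3) There is some evidence for a positive answer. Over a perfect field, global dimension is additive on tensor products. Tensor products of the generator in Proposition \ref{threethree}, with one extra factor when $m$ is odd, then show that
$$\repdim k[x_1, \dots ,x_m]/(x_1^3, \dots ,x_m^3) \le \lceil 3m/2 \rceil .$$
This equals the lower bound $b(3,m)$ for $m=3,4,6$. However, this construction does not make the generator $S_m$-stable, so Lemma \ref{skew} cannot be used to pass to the Hecke algebra.

(4) The family $\cL$ was suggested by the relation between matrix factorizations of $x_1^{\ell}+ \cdots +x_m^{\ell}$ and points on Fermat hypersurfaces and their double covers. This relation was used to study dimensions of triangulated categories by Ballard, Favero and Katzarkov \cite{BFK}. The expectation in (2) is in the spirit of the conjecture of Elagin and Lunts \cite{ElaginLunts} comparing Rouquier and Serre dimensions. Our proofs do not depend on either work.
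\end{remarks}

\section{Hecke algebras of types $B$ and $D$}\label{sectypeBD}

We keep the notation of the previous section. Let $\cH_{Q,q}(B_n)$, with $n \ge 2$ and $Q \in k$ nonzero, and $\cH_q(D_n)$, with $n \ge 4$, be the Hecke algebras of types $B$ and $D$, as defined in \cite[Section 5]{BerghErdmann}. Both are symmetric algebras. In characteristic zero, Bergh and Erdmann proved the lower bound $[n/ \ell ]+1$ for them. Our bound for type $A$ carries over.

\begin{theorem}\label{lowerBD}
Let $\cH$ be $\cH_{Q,q}(B_n)$ or $\cH_q(D_n)$ over any field, and suppose that $m=[n/ \ell ] \ge 1$. Then $\repdim \cH \ge 2m+1- \lceil 2m/ \ell \rceil$.
\end{theorem}

\begin{proof}
By Lemma \ref{basics}(4), we may assume that $k$ is uncountable. The algebra $\cH_q(A_{n-1})$ is a standard parabolic subalgebra of $\cH$, and hence separably divides it. In particular $\cH$ is not semisimple. Now apply Lemma \ref{stabledim}, and parts (3) and (1) of Lemma \ref{basics}.
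\end{proof}

Together with the known upper bounds, this gives exact values in these types too.

\begin{theorem}\label{exactBD}
Let $k$ be a field of characteristic zero, $q \in k$ a primitive $\ell$th root of unity, and $m=[n/ \ell ]$. Suppose that $2 \le 2m \le \ell$.
\begin{enumerate}
\item If $Q+q^i \neq 0$ for $|i|<n$, then $\repdim \cH_{Q,q}(B_n)=2m$.
\item If $n$ is odd and $1+q^i \neq 0$ for $1 \le i<n$, then $\repdim \cH_q(D_n)=2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the conditions in (1) and (2), the representation dimension is at most $2m$ by \cite[Theorems 5.5 and 5.7]{BerghErdmann}. Since $\lceil 2m/ \ell \rceil =1$, Theorem \ref{lowerBD} gives the reverse inequality.
\end{proof}

\end{document}
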